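\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lex}{<_{\mathrm{lex}}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\Seq}[1]{\langle #1 \rangle}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Galvin's Question and a Cohen Real]{Galvin's Question, a Cohen Real, and Martin's Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

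\begin{abstract}
Galvin asked for a minimal order among the non-$\sigma$-well ordered linear orders
all of whose uncountable suborders contain $\omega_1$.
Lamei Ramandi obtained one in a specially constructed model of $\CH$.
We prove that a single Cohen real, over any ground model, adds $2^{\aleph_1}$ pairwise
incomparable such orders of size $\aleph_1$, and that they stay minimal after every finite
support iteration of $\sigma$-linked posets.
So they are compatible with a large continuum and Martin's Axiom for $\sigma$-linked posets.
In contrast, $\MA_{\aleph_1}$ for posets of precaliber $\aleph_1$ rules out examples of size $\aleph_1$.
When $\diamondsuit$ holds on every stationary set, we give a necessary and sufficient condition
for an example of size $\aleph_1$ to exist.
\end{abstract}
\maketitle

\section{Introduction}

We call a linear order \emph{$\sigma$-well ordered} when countably many well ordered subsets cover it.
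The order $\omega_1^*$, the uncountable sets of reals and the Aronszajn lines all fail to have this property.
Baumgartner found examples of a fourth kind.

\begin{thm}[\cite{B}]
Some linear order is not $\sigma$-well ordered, although $\omega_1$ embeds into each of its
uncountable suborders.
\end{thm}

We write $\C$ for the class of orders with these two properties.
An order $L\in\C$ is \emph{minimal} if it embeds into each of its suborders which belongs to $\C$
and has size $|L|$.
If $|L|=\aleph_1$, this says that $L$ embeds into all of its non-$\sigma$-well ordered suborders.
Baumgartner's examples are not minimal, and he recorded the following problem of Galvin.

\begin{question}[\cite{B}, Problem 4]\label{question}
Is any member of $\C$ minimal?
\end{question}

Ishiu and Moore \cite{IM} proved from $\PFA^+$ that a minimal non-$\sigma$-scattered order
must be a real or a Countryman type. Under that axiom, then, no member of $\C$ of size $\aleph_1$ is minimal.
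The opposite consistency result is due to Lamei Ramandi.

\begin{thm}[\cite{LR}]\label{LR}
There is a forcing extension in which some member of $\C$ of size $\aleph_1$ is minimal.
\end{thm}

His proof adds a generic tree and then runs a countable support iteration of length $\omega_2$
which supplies the embeddings one at a time. The final model satisfies $\CH$.
We show that the simplest forcing notion already gives a positive answer,
with no assumption on the ground model, and that the answer is hard to destroy.

\begin{thm}\label{main}
Assume $c$ is a Cohen real over $\mathbf V$.
In $\mathbf V[c]$ there are $2^{\aleph_1}$ minimal elements of $\C$ of size $\aleph_1$,
none of which embeds into another.
They remain minimal elements of $\C$ in every extension of $\mathbf V[c]$ by a finite support
iteration of $\sigma$-linked posets.

In particular, if $\kappa=\kappa^{<\kappa}>\aleph_1$, then there is a c.c.c.\ extension in which
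$2^{\aleph_0}=\kappa$, $\MA(\sigma\text{-linked})$ holds, and $\C$ has a minimal element of size $\aleph_1$.
\end{thm}

In the last model $\mathfrak p$ and all the cardinals of Cicho\'n's diagram are equal to $\kappa$.
The proof uses the Cohen real only to obtain a certain ladder system (Definition \ref{onto}).
Such a system also exists under $\diamondsuit^*$, and hence in the constructible universe.

It is natural to ask whether Theorem \ref{main} holds with the full Martin's Axiom. It does not.
Recall that a poset has \emph{precaliber $\aleph_1$} if each of its uncountable subsets has an
uncountable centered subset.

\begin{thm}\label{MA}
Assume $\MA_{\aleph_1}$ for posets of precaliber $\aleph_1$.
Then no element of $\C$ of size $\aleph_1$ is minimal.
\end{thm}

Thus, for orders in $\C$ of size $\aleph_1$, a fragment of $\MA_{\aleph_1}$ replaces $\PFA^+$ in the
theorem of Ishiu and Moore.
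Their paper attaches to such an order $L$ a stationary set $\Gamma(L)$, defined modulo nonstationary sets,
which can only decrease when we pass to a suborder.
We call $L$ \emph{irreducible} if all of its non-$\sigma$-well ordered suborders have the same invariant as $L$.
Minimal orders are irreducible, and Theorem \ref{MA} is proved by refuting irreducibility.
Our last theorem says that, in the presence of diamond, there is no other obstruction.

\begin{thm}\label{exact}
Assume $S\subseteq\omega_1$ is stationary and $\diamondsuit(S)$ holds. The following are equivalent.
\begin{enumerate}
\item $\C$ has a minimal element of size $\aleph_1$ with invariant $S$.
\item $\C$ has an irreducible element of size $\aleph_1$ with invariant $S$.
\end{enumerate}
\end{thm}

Diamond alone, even on every stationary set, does not produce an irreducible order.
This is essentially due to Lamei Ramandi and Moore \cite{LRM}, and we recall the reason at the end of the paper.
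We make no claim about orders of size greater than $\aleph_1$,
and we do not know whether $\diamondsuit(S)$ can be omitted from Theorem \ref{exact}.

These results should be compared with recent work on Aronszajn lines.
Cummings, Eisworth and Moore \cite{CEM} constructed a minimal Countryman line from $\diamondsuit$,
and Shalev \cite{Sha} obtained one by adding a Cohen real to a model of $\CH$.
Those lines do not contain $\omega_1$, so they are not in $\C$.
We take from \cite{CEM} the idea of closing a tree under translations and arranging that every large subtree
contains a ``frozen cone''.
Our way of using the Cohen real goes back to Todorcevic's proof \cite{T} of Shelah's theorem \cite{She}
that a Cohen real adds a Suslin tree; see \cite{LHU} for a related application to ladder systems.
The additional point here is that a later ladder predicts a prescribed continuation of an earlier one.
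This produces cones without any enumeration of the reals, and it is preserved by $\sigma$-linked forcing.

\section{Preliminaries}

In this section we represent the elements of $\C$ by families of countable sets of ordinals.
The material is a concrete version of the analysis in \cite{IM}.
We give proofs because we need it in this particular form.

Limit ordinals are nonzero, and ``almost all'' means all but nonstationarily many.
For distinct countable $x,y\subseteq\omega_1$ we let $x\lex y$ if the least element of
$x\mathbin{\triangle}y$ is in $x$.
Families of countable subsets of $\omega_1$ always carry this linear order.
Note that $x\cap\alpha\lex y\cap\alpha$ implies $x\lex y$.
Let $\acc(x)$ be the set of limit ordinals $\delta$ with $\sup(x\cap\delta)=\delta$.
For a family $X$ put
\[
X\rest\alpha=\{x\cap\alpha:x\in X\},\qquad
X^{\downarrow}=\bigcup_{\alpha<\omega_1}X\rest\alpha,\qquad
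\Gamma(X)=\bigcup_{x\in X}\acc(x).
\]

\begin{defn}
A family $X$ of countable subsets of $\omega_1$ is \emph{thin} if $X\rest\alpha$ is countable for all
$\alpha<\omega_1$, and there is no uncountable $b\subseteq\omega_1$ such that
$b\cap\alpha\in X\rest\alpha$ for all $\alpha<\omega_1$.
\end{defn}

Subfamilies of thin families are thin.

\begin{lem}\label{representation}
Every $L\in\C$ of size $\aleph_1$ is isomorphic to a thin family.
\end{lem}
\begin{proof}
Enumerate $L$ without repetitions as $\Seq{a_\xi:\xi<\omega_1}$. For $a\in L$ let
\[
r(a)=\{\xi: a\le a_\xi\text{ and there is no }\zeta<\xi\text{ with }a\le a_\zeta<a_\xi\}.
\]
The sequence $\Seq{a_\xi:\xi\in r(a)}$ is strictly decreasing.
Since $\omega_1^*$ does not embed into $L$, each $r(a)$ is countable, and no uncountable set has all
of its proper initial segments in $r[L]^\downarrow$.

The set $r(a)\cap\alpha$ is determined by $I_\alpha(a)=\{\xi<\alpha:a\le a_\xi\}$.
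If $a<a'$ and $\xi$ is least with $a\le a_\xi<a'$, then $I_\xi(a)=I_\xi(a')$ and
$\xi\in r(a)\setminus r(a')$. Hence $r(a)\lex r(a')$.
Finally, assume that $I_\alpha$ is one-to-one on an uncountable subset of $L$.
That subset contains a copy of $\omega_1$, which gives a strictly decreasing $\omega_1$-sequence
of subsets of $\alpha$. This is impossible, so $r[L]\rest\alpha$ is countable.
\end{proof}

\begin{lem}\label{capture}
Assume $X$ is thin, $M\prec H_{\omega_2}$ is countable, $X\in M$, $\delta=M\cap\omega_1$ and $x\in X$.
Then $\delta\notin\acc(x)$ if and only if there is $R\subseteq X$ in $M$ such that
\[
R\cap M=\{z\in X\cap M:x\lex z\}.
\]
\end{lem}
\begin{proof}
Note that $X\rest\beta\subseteq M$ for $\beta<\delta$, and that members of $X\cap M$ are subsets of $\delta$.
If $\delta\notin\acc(x)$, then $u=x\cap\delta$ is in $M$.
Take $R=\{z\in X:u\lex z\}$ if $x=u$, and $R=\{z\in X:u\le_{\mathrm{lex}}z\}$ otherwise.

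Conversely, assume $R$ is as stated. Let $\beta<\delta$ and choose $z\in X\cap M$ with
$z\cap\beta=x\cap\beta$.
By elementarity, $x\cap\beta$ is the least element of $R\rest\beta$ if $z\in R$,
and it is the greatest element of $(X\setminus R)\rest\beta$ if $z\notin R$.
One of these two descriptions of $x\cap\beta$ holds for cofinally many $\beta<\delta$,
and therefore for all $\beta<\delta$. Say it is the first; the other case is the same.
By elementarity $R\rest\beta$ has a least element for every $\beta<\omega_1$.
These least elements are the initial segments of a single set $b\in M$, and $b\cap\delta=x\cap\delta$.
Since $X$ is thin, $b$ is countable, so it is bounded in $\delta$. Hence $\delta\notin\acc(x)$.
\end{proof}

\begin{lem}\label{Gamma}
Assume $X$ and $Y$ are thin.
\begin{enumerate}
\item If $X$ embeds into $Y$, then $\Gamma(X)\setminus\Gamma(Y)$ is nonstationary.
\item $X$ is $\sigma$-well ordered if and only if $\Gamma(X)$ is nonstationary.
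\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $f:X\to Y$ be an embedding, let $M\prec H_{\omega_2}$ be countable with $X,Y,f\in M$,
and assume $\delta=M\cap\omega_1$ is not in $\Gamma(Y)$.
Given $x\in X$, take $R\subseteq Y$ for $f(x)$ as in Lemma \ref{capture}.
Then $f^{-1}[R]$ witnesses that $\delta\notin\acc(x)$.

(2) Assume first that $X$ is well ordered.
For $M$ and $x$ as in Lemma \ref{capture}, the set $\{z\in X\cap M:x\lex z\}$ is empty or has a
least element $z_0$. So we can take $R=\emptyset$ or $R=\{z\in X:z_0\le_{\mathrm{lex}}z\}$.
Thus $\Gamma(X)$ is nonstationary. The same follows for $\sigma$-well ordered $X$, since $\Gamma$ commutes with unions.

Now let $C$ be a club which contains $0$ and is disjoint from $\Gamma(X)$.
For $\gamma\in C$ let $\gamma'$ be the next element of $C$, and fix an injection
$e_\gamma:X\rest\gamma'\to\omega$.
A set $x\in X$ meets only finitely many of the intervals $[\gamma,\gamma')$, because $\acc(x)\cap C=\emptyset$.
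Let $\gamma_0(x)<\dots<\gamma_{n-1}(x)$ be their left endpoints, and color $x$ by
\[
\Seq{e_{\gamma_i(x)}(x\cap\gamma_i(x)'):i<n}.
\]
Let $x\ne y$ have the same color. There is a least $i$ with $\gamma_i(x)\neq\gamma_i(y)$,
say $\gamma=\gamma_i(x)<\gamma_i(y)$.
Then $x\cap\gamma=y\cap\gamma$, and $x$ meets $[\gamma,\gamma')$ while $y$ does not. So $x\lex y$.
Therefore each color class embeds into a finite lexicographic power of $\omega_1$.
\end{proof}

By Lemmas \ref{representation} and \ref{Gamma}, each $L\in\C$ of size $\aleph_1$ has a stationary
invariant $\Gamma(L)$, which is well defined modulo nonstationary sets.
The next lemma is needed only in Section \ref{irreducible}.

\begin{lem}\label{delta}
Assume $Z\in\C$ is thin.
\begin{enumerate}
\item For every sequence $\Seq{z_i:i<\omega_1}$ in $Z$ there are an uncountable $I\subseteq\omega_1$ and
$\beta<\omega_1$ such that, for each $\alpha<\omega_1$, only countably many $z_i$ with $i\in I$ meet $[\beta,\alpha)$.
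\item For every uncountable $E\subseteq\omega_1$ there is $\alpha<\omega_1$ such that no $z\in Z$
satisfies $E\cap\alpha\subseteq\acc(z)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) This is clear if some value is repeated uncountably often.
Otherwise choose $I$ so that the $z_i$ for $i\in I$ are distinct and form a set of order type $\omega_1$.
Along this set, $z\cap\alpha$ is weakly increasing and takes countably many values.
So it has an eventual value $b_\alpha$.
The set $b=\bigcup_\alpha b_\alpha$ is countable because $Z$ is thin, and any $\beta$ with $b\subseteq\beta$ works.

(2) Otherwise choose $z_i\in Z$ with $E\cap i\subseteq\acc(z_i)$ for each $i<\omega_1$.
Take $I,\beta$ as in (1) and $\gamma\in E$ above $\beta$.
Every $z_i$ with $i>\gamma$ meets $[\beta,\gamma)$, a contradiction.
\end{proof}

\section{Cones and Minimal Elements of $\C$}

In this section we describe the form which all of our examples take, and we reduce their minimality
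to a statement about cones.
For $x\subseteq\omega_1$ and $k<\omega$ let $x+k=\{\xi+k:\xi\in x\}$.
The map $\xi\mapsto\xi+k$ is strictly increasing. If $\alpha$ is a limit ordinal, then
$(x+k)\cap\alpha=(x\cap\alpha)+k$. In particular $\acc(x+k)=\acc(x)$.

\begin{defn}\label{T}
Let $S$ be a set of countable limit ordinals.
A \emph{system} on $S$ is a sequence $\Seq{\G_\delta:\delta\in S}$ in which $\G_\delta$ is a countable
family of cofinal subsets of $\delta$.
Its \emph{tree} $T$ consists of all countable $x\subseteq\omega_1$ with the following property:
if $\delta\in\acc(x)$, then $\delta\in S$, and $x\cap\delta$ agrees with $g+k$ on a nonempty final segment
of $\delta$ for some $g\in\G_\delta$ and $k<\omega$.
We write $T_\alpha=\{x\in T:x\subseteq\alpha\}$.
\end{defn}

\begin{fact}\label{closure}
Assume $T$ is the tree of a system on $S$.
\begin{enumerate}
\item $T$ contains the finite sets. It is closed under finite changes, intersections with intervals,
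and the maps $x\mapsto x+k$.
If $x\in T_\alpha$, $y\in T$ and $y\cap\alpha=\emptyset$, then $x\cup y\in T$.
\item $T_\alpha=T\rest\alpha$ is countable and depends only on the $\G_\delta$ with $\delta\le\alpha$.
\item The system has the same tree in every forcing extension which preserves $\omega_1$.
\item If $\delta$ is a limit of limit ordinals and $x\in T_\delta$ is cofinal in $\delta$, then
\[
x=s\cup((g\setminus\beta)+k)
\]
for some limit $\beta<\delta$, $s\in T_\beta$, $g\in\G_\delta$ and $k<\omega$.
\end{enumerate}
\end{fact}
\begin{proof}
Items (1) and (4), and the dependence in (2), follow directly from the definition.
A member of $T_{\alpha+1}$ differs from a member of $T_\alpha$ by at most one point.
For limit $\delta$, a member of $T_\delta$ is either bounded in $\delta$ or is the union of a bounded member
with a final segment of some $g+k$, where $g\in\G_\delta$.
So induction on $\alpha$ shows that $T_\alpha$ is countable and that it gains no members in an extension.
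\end{proof}

We will define systems by recursion on $\delta$.
As soon as $T_\alpha$ is determined, we fix an enumeration $T_\alpha=\{u_{\alpha,j}:j<\omega\}$,
allowing repetitions.

\begin{defn}
A \emph{cone} of $T$ is a set of the form
\[
T[s,\alpha,k]=\{s\cup(v+k):v\in T,\ v\cap\alpha=\emptyset\},
\]
where $\alpha<\omega_1$ is a limit ordinal, $s\in T_\alpha$ and $k<\omega$.
We say that $T$ has the \emph{cone property} if $\Gamma(T)$ is stationary, and $X^\downarrow$ contains a cone
whenever $X\subseteq T$ and $\Gamma(X)$ is stationary.
\end{defn}

Let $L(T)$ be the set of all $y\in T$ such that $\max(y)$ exists and is the only limit ordinal in $y$.
No member of $L(T)$ is a proper initial segment of another.
The following lemma is our version of the reduction in \cite[Section 3]{CEM}.

\begin{lem}\label{minimal}
Assume $T$ has the cone property. Then $L(T)$ is a thin, minimal element of $\C$ of size $\aleph_1$,
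and $\Gamma(L(T))=\Gamma(T)$.
\end{lem}
\begin{proof}
Let $L=L(T)$. Assume $b$ is uncountable and $X=\{b\cap\alpha:\alpha<\omega_1\}$ is contained in $T$.
Then $\Gamma(X)$ contains a club, so $X^\downarrow=X$ contains a cone.
This is impossible, because a cone is not a chain under inclusion. Therefore $T$ is thin, and so is $L$.

If $x\in T_\lambda$ and $\lambda$ is a limit ordinal, then $(x+1)\cup\{\lambda\}\in L$.
Hence $\Gamma(L)=\Gamma(T)$. By Lemma \ref{Gamma}, $L$ is not $\sigma$-well ordered, and clearly $|L|=\aleph_1$.

Assume $X\subseteq L$ is not $\sigma$-well ordered. We show that $L$ embeds into $X$.
By Lemma \ref{Gamma} there is a cone $T[s,\alpha,k]\subseteq X^\downarrow$. Let $\alpha'=\alpha+\omega$.
The finite subsets of $[\alpha,\alpha')$ are densely ordered by $\lex$, so there is an order embedding $e$
of the countable order $T_{\alpha'}$ into them. For $y\in L$ let
\[
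\Phi(y)=s\cup\bigl((e(y\cap\alpha')\cup(y\setminus\alpha'))+k\bigr),
\]
and choose a limit ordinal $\lambda_y\ge\alpha'$ above $\max(y)$.
The set $\Phi(y)\cup\{\lambda_y+k\}$ is in the cone.
So there is $f(y)\in X$ with $f(y)\cap\lambda_y=\Phi(y)$.

Let $y\lex z$ be in $L$, and let $\xi=\min(y\mathbin{\triangle}z)$, so that $\xi\in y$.
If $\xi<\alpha'$, then $f(y)\cap\alpha'\lex f(z)\cap\alpha'$ by the choice of $e$.
Assume $\xi\ge\alpha'$. Since $z$ is not an initial segment of $y$, we have $\xi<\max(z)$.
Thus $\xi+k$ is below both $\lambda_y$ and $\lambda_z$.
It is the least element of $f(y)\mathbin{\triangle}f(z)$, and it belongs to $f(y)$.
In both cases $f(y)\lex f(z)$.

It remains to see that each uncountable $X\subseteq L$ contains a copy of $\omega_1$.
This is clear if $X$ is $\sigma$-well ordered.
Otherwise $X$ contains a copy of $L$, and the singletons of limit ordinals form a copy of $\omega_1$ in $L$.
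\end{proof}

\section{Minimal Elements from a Cohen Real}

In this section we prove Theorem \ref{main}.
We first obtain the cone property from a ladder system. Then we show that a Cohen real adds such a
ladder system, and that $\sigma$-linked iterations preserve it.

A \emph{ladder system} on a set $S$ of countable limit ordinals is a sequence
$\Seq{\eta_\delta:\delta\in S}$ of strictly increasing cofinal maps $\eta_\delta:\omega\to\delta$.
For $\gamma\neq\delta$ in $S$, let $\Delta(\gamma,\delta)$ be the least $m$ with
$\eta_\gamma(m)\ne\eta_\delta(m)$.

\begin{defn}\label{onto}
A ladder system on a stationary set $S$ is \emph{onto} if the following holds.
Whenever $A\subseteq S$ is stationary and $F:A\to\omega_1$ satisfies $F(\gamma)\ge\gamma$ for all $\gamma\in A$,
there are $\gamma<\delta$ in $A$ such that
\[
\eta_\delta(\Delta(\gamma,\delta))=F(\gamma).
\]
\end{defn}

The restriction of an onto ladder system to a stationary set is again onto.

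\begin{lem}\label{ladder_to_cone}
Assume there is an onto ladder system on $S$. Then there is a system on $S$ whose tree $T$
has the cone property and satisfies $\Gamma(T)=S$.
Moreover, $T$ has the cone property in every forcing extension which preserves $\omega_1$
and in which the ladder system is still onto.
\end{lem}
\begin{proof}
Fix $\pi:\omega_1\to\omega_1\times\omega$ which takes every value uncountably often, and such that
the first coordinate of $\pi(\xi)$ is at most $\xi$. We write $w_\xi=u_{\pi(\xi)}$.
Thus $w_\xi\in T_\xi$ is known before we reach any stage $\delta>\xi$ of the recursion, and every member of $T$
will be equal to $w_\xi$ for uncountably many $\xi$.
At stage $\delta\in S$ let $\G_\delta=\{t_\delta\}$, where, with the convention $\eta_\delta(-1)=0$,
\[
t_\delta=\bigcup_{n<\omega}\Bigl(\bigl(w_{\eta_\delta(n)}\setminus\eta_\delta(n-1)\bigr)\cup\{\eta_\delta(n)\}\Bigr).
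\]
By Fact \ref{closure}(1), the proper initial segments of $t_\delta$ are in $T$.
Hence $t_\delta\in T$, and $\Gamma(T)=S$. The definition has the following consequence.
\begin{itemize}
\item[$(*)$] If $\gamma<\delta$ are in $S$, $\xi=\eta_\delta(\Delta(\gamma,\delta))\geq\gamma$ and
$w_\xi\cap\gamma=t_\gamma$, then $t_\delta\cap\xi=w_\xi$.
\end{itemize}
Indeed, let $m=\Delta(\gamma,\delta)$. If $m=0$ this is immediate.
Otherwise $t_\delta$ agrees with $t_\gamma$, and therefore with $w_\xi$, up to and including $\eta_\delta(m-1)$.
Strictly between $\eta_\delta(m-1)$ and $\xi$ it agrees with $w_\xi$ by definition.

Now assume $X\subseteq T$, $\Gamma(X)$ is stationary, and $U=X^\downarrow$ contains no cone.
For each $\delta\in\Gamma(X)$ choose $x_\delta\in U$ which is a cofinal subset of $\delta$.
By Fact \ref{closure}(4) and pressing down, there are a stationary $A\subseteq\Gamma(X)$,
a limit ordinal $\beta<\min(A)$, $s\in T_\beta$ and $k<\omega$ such that
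\[
x_\delta=s\cup((t_\delta\setminus\beta)+k)\qquad\text{for all }\delta\in A.
\]
Let $\gamma\in A$. Since $T[x_\gamma,\gamma,k]\not\subseteq U$, there is $v_\gamma\in T$ with
$v_\gamma\cap\gamma=\emptyset$ and
\[
x_\gamma\cup(v_\gamma+k)\notin U.
\]
Choose a limit ordinal $\lambda_\gamma\ge\gamma$ with $v_\gamma\subseteq\lambda_\gamma$.
Then choose $F(\gamma)\ge\lambda_\gamma$ with $w_{F(\gamma)}=t_\gamma\cup v_\gamma$.

Take $\gamma<\delta$ in $A$ with $\eta_\delta(\Delta(\gamma,\delta))=F(\gamma)$.
By $(*)$, $t_\delta\cap\lambda_\gamma=t_\gamma\cup v_\gamma$. Therefore
\[
x_\delta\cap\lambda_\gamma=s\cup\bigl(((t_\gamma\cup v_\gamma)\setminus\beta)+k\bigr)=x_\gamma\cup(v_\gamma+k).
\]
The left side is in $U$ and the right side is not, a contradiction.

By Fact \ref{closure}(3), the same argument, with the same sets $t_\delta$ and $w_\xi$, works in any extension
as in the statement.
\end{proof}

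\begin{lem}\label{cohen}
Assume $S\in\mathbf V$ is a stationary set of countable limit ordinals and $c:\omega\to\omega$ is Cohen over $\mathbf V$.
Then in $\mathbf V[c]$ there is an onto ladder system on $S$.
\end{lem}
\begin{proof}
In $\mathbf V$ fix bijections $e_\delta:\omega\to\delta$ for $\delta\in S$.
A \emph{record} of a sequence of ordinals is a term which is larger than all earlier terms.
Let $\eta_\delta$ list the records of $e_\delta\circ c$.
Since $c$ is surjective, $\eta_\delta$ is an increasing cofinal map from $\omega$ to $\delta$.
The set $S$ stays stationary because the forcing is c.c.c.

Assume $p\in\omega^{<\omega}$ forces that $\dot A$ and $\dot F$ are as in Definition \ref{onto}.
For stationarily many $\delta\in S$ there are $q_\delta\le p$ and $\xi_\delta\ge\delta$ such that
$q_\delta$ forces $\delta\in\dot A$ and $\dot F(\delta)=\xi_\delta$.
By pressing down, there is a stationary set $B$ of such $\delta$ on which $q_\delta$ has a constant value $q$
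and $e_\delta\circ q$ has a constant value $\sigma$. Let $m$ be the number of records of $\sigma$.

Choose $\gamma<\delta$ in $B$ with $\xi_\gamma<\delta$, and let $r=q^\frown\Seq{e_\delta^{-1}(\xi_\gamma)}$.
The terms of $\sigma$ are below $\gamma$, and $\gamma\le\xi_\gamma$.
So $r$ forces that $\eta_\gamma\rest m=\eta_\delta\rest m$ and $\eta_\delta(m)=\xi_\gamma>\eta_\gamma(m)$.
Hence $r$ forces that $\gamma,\delta\in\dot A$ and $\eta_\delta(\Delta(\gamma,\delta))=\dot F(\gamma)$.
\end{proof}

A poset $P$ is \emph{stationarily Knaster} if for every sequence $\Seq{p_\delta:\delta\in A}$ in $P$,
indexed by a stationary $A\subseteq\omega_1$, there is a stationary $B\subseteq A$ such that the
$p_\delta$ for $\delta\in B$ are pairwise compatible. Such a poset is c.c.c.

\begin{lem}\label{preservation}
An onto ladder system remains onto after forcing with a stationarily Knaster poset.
\end{lem}
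\begin{proof}
Stationary sets are preserved. Assume $p$ forces that $\dot A$ and $\dot F$ are as in Definition \ref{onto}.
For stationarily many $\delta$ choose $q_\delta\le p$ and $\xi_\delta\ge\delta$ such that $q_\delta$ forces
$\delta\in\dot A$ and $\dot F(\delta)=\xi_\delta$.
Pass to a stationary set $B$ on which the $q_\delta$ are pairwise compatible.
In the ground model there are $\gamma<\delta$ in $B$ with $\eta_\delta(\Delta(\gamma,\delta))=\xi_\gamma$.
A common extension of $q_\gamma$ and $q_\delta$ forces that this pair is as required.
\end{proof}

The next fact is standard, and we recall its proof.

\begin{fact}\label{iteration}
A finite support iteration of $\sigma$-linked posets is stationarily Knaster.
\end{fact}
\begin{proof}
We use induction on the length $\mu$. Let $\Seq{p_\delta:\delta\in A}$ be given.
If $\mu=\nu+1$, extend each $p_\delta\rest\nu$ to decide the index of a linked piece which contains $p_\delta(\nu)$.
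Make this index constant on a stationary set, and apply the induction hypothesis.
If $\mu$ is a limit ordinal of cofinality other than $\omega_1$, stationarily many of the conditions
have their supports below a single $\nu<\mu$, and the induction hypothesis applies again.

Otherwise fix an increasing continuous cofinal sequence $\Seq{\mu_\xi:\xi<\omega_1}$ in $\mu$.
By pressing down and intersecting with a club, we may assume that there is $\beta$ such that
$\supp(p_\delta)\cap\mu_\delta\subseteq\mu_\beta$ and $\supp(p_\gamma)\subseteq\mu_\delta$ for all $\gamma<\delta$ in $A$.
The supports then overlap only below $\mu_\beta$, so it is enough to apply the induction hypothesis
to the conditions $p_\delta\rest\mu_\beta$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
Work in $\mathbf V[c]$. By Lemma \ref{cohen} there is an onto ladder system on the set of all countable limit ordinals.
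Split this set into stationary sets $S_{\xi,i}$, for $\xi<\omega_1$ and $i<2$.
For $f:\omega_1\to2$ let $S_f=\bigcup_\xi S_{\xi,f(\xi)}$.
Lemmas \ref{ladder_to_cone} and \ref{minimal} give a minimal $L_f\in\C$ of size $\aleph_1$ with $\Gamma(L_f)=S_f$.
If $f\neq g$, then $S_f\setminus S_g$ is stationary, so $L_f$ does not embed into $L_g$ by Lemma \ref{Gamma}.

By Lemma \ref{preservation} and Fact \ref{iteration}, the ladder system is still onto after a finite support
iteration of $\sigma$-linked posets.
By Fact \ref{closure}(3) and Lemmas \ref{ladder_to_cone} and \ref{minimal}, each $L_f$ is still a minimal element of $\C$.
For the last assertion, use the usual finite support iteration of length $\kappa$ which forces
$\MA(\sigma\text{-linked})$ and $2^{\aleph_0}=\kappa$ over $\mathbf V[c]$.
\end{proof}

We close the section by checking that onto ladder systems can also be obtained without forcing.

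\begin{lem}
Assume $S$ is a stationary set of countable limit ordinals and $\diamondsuit^*(S)$ holds.
Then there is an onto ladder system on $S$.
\end{lem}
\begin{proof}
Let $W_\delta$ be the tree of finite increasing sequences from $\delta$.
Fix countable families $\mathcal D_\delta$ such that, for each $D\subseteq W_{\omega_1}$, we have
$D\cap W_\delta\in\mathcal D_\delta$ for almost all $\delta\in S$.
Choose the ladder $\eta_\delta$ so that it has an initial segment in every member of $\mathcal D_\delta$
which is a dense subset of $W_\delta$.

Given $A$ and $F$, put $a\in W_{\omega_1}$ into $D$ if either $a$ is not an initial segment of any
$\eta_\gamma$ with $\gamma\in A$, or $a=(\eta_\gamma\rest m)^\frown\Seq{F(\gamma)}$ for some $\gamma\in A$ and $m<\omega$.
This set is dense. So there is $\delta\in A$ such that $D\cap W_\delta$ is dense in $W_\delta$ and belongs to $\mathcal D_\delta$.
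Some initial segment of $\eta_\delta$ is in $D$, and it must be of the second kind.
For the corresponding $\gamma$ and $m$ we have $\gamma\le F(\gamma)=\eta_\delta(m)<\delta$ and $m=\Delta(\gamma,\delta)$.
\end{proof}

\section{Irreducible Elements of $\C$}\label{irreducible}

In this section we prove Theorems \ref{MA} and \ref{exact}.
A thin family $Z\in\C$ is \emph{irreducible} if $\Gamma(Z)\setminus\Gamma(X)$ is nonstationary for every
non-$\sigma$-well ordered $X\subseteq Z$.
By Lemma \ref{Gamma} this depends only on the order type of $Z$, and minimal orders are irreducible.

\begin{lem}\label{edge}
Assume $Z$ is irreducible, $A,B\subseteq\Gamma(Z)$ are stationary, and for each $\delta\in A$ we are given
$z_\delta\in Z$ with $\delta\in\acc(z_\delta)$.
Then there are $\gamma\in B$ and $\delta\in A$ such that $\gamma<\delta$ and $\gamma\in\acc(z_\delta)$.
\end{lem}
\begin{proof}
By shrinking, we may assume that $A$ and $B$ are disjoint.
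Let $X=\{z_\delta:\delta\in A\}$. Since $A\subseteq\Gamma(X)$, the order $X$ is not $\sigma$-well ordered.
So almost all elements of $B$ are in $\Gamma(X)$.
Choose $\gamma\in B\cap\Gamma(X)$ such that $\sup(z_\delta)<\gamma$ for all $\delta\in A\cap\gamma$.
Any $\delta\in A$ with $\gamma\in\acc(z_\delta)$ is then larger than $\gamma$.
\end{proof}

The poset in the next proof is the one which colors a graph on $\omega_1$ by finite approximations,
as for the graphs of Hajnal and M\'at\'e \cite{HM}.

\begin{proof}[Proof of Theorem \ref{MA}]
Let $Z\in\C$ be thin. By Lemma \ref{representation} it is enough to show that $Z$ is not irreducible.
Let $S=\Gamma(Z)$, and for $\delta\in S$ choose $z_\delta\in Z$ with $\delta\in\acc(z_\delta)$.
Let $P$ consist of the finite partial functions $p:S\to\omega$ such that $p(\gamma)\ne p(\delta)$ whenever
$\gamma<\delta$ are in $\dom(p)$ and $\gamma\in\acc(z_\delta)$. We order $P$ by reverse inclusion.

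We show that $P$ has precaliber $\aleph_1$. Let $\Seq{p_i:i<\omega_1}$ be distinct conditions.
We may assume that their domains form a $\Delta$-system, that they agree on the root, and that the sets
$a_i$ obtained by removing the root from $\dom(p_i)$ have a fixed size $n>0$.
Apply Lemma \ref{delta}(1) $n$ times, once for each position in $a_i$.
We obtain an uncountable $I$ and $\beta<\omega_1$ such that, for every $\alpha<\omega_1$, all but countably many $i\in I$ satisfy
\[
a_i\cap\alpha=\emptyset\quad\text{and}\quad z_\delta\cap[\beta,\alpha)=\emptyset\text{ for all }\delta\in a_i.
\]
By recursion choose an uncountable $J\subseteq I$ such that, for $i<j$ in $J$, we have $\beta<\min(a_i)$,
$\max(a_i)<\min(a_j)$, and $z_\delta\cap[\beta,\max(a_i))=\emptyset$ for all $\delta\in a_j$.
Then $\gamma\notin\acc(z_\delta)$ for $\gamma\in a_i$ and $\delta\in a_j$.
So the union of finitely many $p_i$ with $i\in J$ is a condition.

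Any $\delta\in S$ can be added to the domain of a condition by giving it an unused value.
Hence our assumption yields a function from $S$ to $\omega$ all of whose finite restrictions are in $P$.
It is constant on a stationary set $A$.
The conclusion of Lemma \ref{edge} fails with $B=A$, so $Z$ is not irreducible.
\end{proof}

For Theorem \ref{exact} the idea is as follows.
Diamond lets us keep a stationary set of levels out of $\Gamma(X)$ whenever $X^\downarrow$ contains no cone.
We also make each new set in the system accumulate wherever a corresponding member of $Z$ does.
Irreducibility then shows that $\Gamma(X)$ is nonstationary.

\begin{proof}[Proof of Theorem \ref{exact}]
We have seen that (1) implies (2).
Assume $Z$ is a thin irreducible element of $\C$ with invariant $S$.
Changing $S$ on a nonstationary set, we may assume $S=\Gamma(Z)$.
Let $\Seq{D_\delta:\delta\in S}$ be a $\diamondsuit(S)$-sequence for subsets of $\omega_1\times\omega$,
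with $D_\delta\subseteq\delta\times\omega$.
For $\delta\in S$, let $Z_\delta$ be the countable set of those $z\in Z\rest\delta$ which are cofinal in $\delta$.
We construct a system $\G_\delta=\{g_z:z\in Z_\delta\}$ such that
\[
g_z\in T\quad\text{and}\quad\acc(z)\subseteq\acc(g_z).
\]
This will give $\Gamma(T)=S$.

Assume we have reached $\delta\in S$. Let $U_\delta=\{u_{\alpha,j}:(\alpha,j)\in D_\delta\}$, and fix $z\in Z_\delta$.
An \emph{approximation} is a pair $(h,\alpha)$ with $\alpha<\delta$, $h\in T_\alpha$ and
$\acc(z\cap\alpha)\subseteq\acc(h)$.
We say that $(h',\alpha')$ \emph{extends} $(h,\alpha)$ if $\alpha\le\alpha'$ and $h'\cap\alpha=h$.

Every approximation $(h,\alpha)$ has an extension $(h',\alpha')$ for any given $\alpha'\in[\alpha,\delta)$.
To see this, let $h'=h$ if $\acc(z\cap\alpha')$ is empty.
Otherwise this closed set has a largest element $\gamma$, and we let $h'=h\cup(g_{z\cap\gamma}\setminus\alpha)$.
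Note that $(h'\cup\{\alpha'\},\alpha'+1)$ is a further extension.

A \emph{task} is a triple $(s,\beta,k)$ where $\beta<\delta$ is a limit ordinal, $s\in T_\beta$ and $k<\omega$.
The approximation $(h,\alpha)$ \emph{meets} this task if $\alpha\ge\beta$ is a limit ordinal and
\[
s\cup((h\setminus\beta)+k)\notin U_\delta.
\]
There are countably many tasks.
Starting from $(\emptyset,0)$, build an $\omega$-sequence of approximations, each extending the previous one.
Consider every task at some step, and meet it at that step if some extension of the current approximation does so.
Use the remaining steps to make the union $g_z$ of the first coordinates cofinal in $\delta$.
Then $g_z$ has the two required properties, and the construction is complete.

By Lemma \ref{minimal}, it remains to check that $T$ has the cone property.
Assume $X\subseteq T$ and $U=X^\downarrow$ contains no cone.
Let $E$ be the set of all $\gamma<\omega_1$ which are limits of limit ordinals and have the following property:
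for every limit $\alpha<\gamma$, $s\in T_\alpha$ and $k<\omega$, there is $v\in T_\gamma$ with $v\cap\alpha=\emptyset$ and
$s\cup(v+k)\notin U$. This set contains a club.
By Lemma \ref{delta}(2), for each $\alpha<\omega_1$ there is $\alpha^*<\omega_1$ such that no $z\in Z$ satisfies
$E\cap(\alpha,\alpha^*)\subseteq\acc(z)$.
Let $B$ be the set of all $\delta\in S$ which are limits of limit ordinals, are closed under $\alpha\mapsto\alpha^*$, and satisfy
\[
U_\delta=U\cap\bigcup_{\alpha<\delta}T_\alpha.
\]
The set $B$ is stationary.

We claim that $B\cap\Gamma(X)=\emptyset$.
Let $\delta\in B$ and $z\in Z_\delta$, and consider an approximation $(h,\alpha)$ and a task $(s,\beta,k)$.
There is $\gamma\in E\setminus\acc(z)$ with $\max(\alpha,\beta)<\gamma<\delta$.
Choose a limit ordinal $\alpha'<\gamma$ above $\alpha$ and $\beta$ such that $z\cap\gamma\subseteq\alpha'$,
and extend $(h,\alpha)$ to $(h',\alpha')$.
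The set $s'=s\cup((h'\setminus\beta)+k)$ is in $T_{\alpha'}$.
Since $\gamma\in E$, there is $v\in T_\gamma$ with $v\cap\alpha'=\emptyset$ and $s'\cup(v+k)\notin U$.
As $\acc(z)$ misses $(\alpha',\gamma]$, the pair $(h'\cup v,\gamma)$ is an approximation.
It extends $(h,\alpha)$ and meets the task.
Thus every task was met in the construction of $g_z$.
It follows that each set $s\cup((g_z\setminus\beta)+k)$ has an initial segment outside $U$.
By Fact \ref{closure}(4), no member of $U$ is a cofinal subset of $\delta$. This proves the claim.

Assume for a contradiction that $\Gamma(X)$ is stationary.
For $\delta\in\Gamma(X)$ choose $x_\delta\in X$ and $z_\delta\in Z$ such that $z_\delta\cap\delta\in Z_\delta$ and
$x_\delta\cap\delta$ agrees with some $g_{z_\delta\cap\delta}+k$ on a final segment $[\beta_\delta,\delta)$, where $\beta_\delta<\delta$.
By pressing down, $\beta_\delta$ has a constant value $\beta$ on a stationary set $A$.
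Lemma \ref{edge} gives $\gamma\in B$ and $\delta\in A$ with $\beta<\gamma<\delta$ and $\gamma\in\acc(z_\delta)$.
Then $\gamma\in\acc(g_{z_\delta\cap\delta})$, and so $\gamma\in\acc(x_\delta)$.
This contradicts the claim.
\end{proof}

Finally, we recall why condition (2) of Theorem \ref{exact} is not itself a consequence of diamond.
The argument is that of \cite[Section 4]{LRM}.
The axiom $(\dagger)$ of that paper says the following.
If $S\subseteq\omega_1$ is stationary and $O_\delta\subseteq\delta$ is open for each $\delta\in S$, then there is a club $E$
such that, for stationarily many $\delta\in S\cap E$, some $E\cap(\beta,\delta)$ with $\beta<\delta$ is either
contained in $O_\delta$ or disjoint from it.
By \cite[Section 2]{LRM}, $(\dagger)$ holds after adding $\aleph_2$ Cohen subsets of $\omega_1$ to a model of $\GCH$.
In that model $\diamondsuit(S)$ holds for every stationary $S\subseteq\omega_1$.

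Given a thin $Z\in\C$, choose $z_\delta\in Z$ with $\delta\in\acc(z_\delta)$ for $\delta\in\Gamma(Z)$, and apply
$(\dagger)$ to $O_\delta=\delta\setminus\acc(z_\delta)$.
By pressing down we may fix $\beta$.
Lemma \ref{delta}(2) excludes the second alternative for all large $\delta$.
So there is a stationary $A\subseteq\Gamma(Z)$ such that $\gamma\notin\acc(z_\delta)$ for all $\gamma<\delta$ in $A$.
By Lemma \ref{edge}, $Z$ is not irreducible.
Hence in this model no element of $\C$ of size $\aleph_1$ is minimal, while by Theorem \ref{main} one Cohen real
adds $2^{\aleph_1}$ of them.

\begin{thebibliography}{10}

\bibitem{B}
J.~E. Baumgartner, \emph{A new class of order types}, Ann. Math. Logic \textbf{9} (1976), 187--222.

\bibitem{CEM}
J.~Cummings, T.~Eisworth and J.~T. Moore, \emph{On minimal non-$\sigma$-scattered linear orders}, arXiv:2304.03389.

\bibitem{HM}
A.~Hajnal and A.~M\'at\'e, \emph{Set mappings, partitions, and chromatic numbers},
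Logic Colloquium '73, North-Holland, 1975, 347--379.

\bibitem{IM}
T.~Ishiu and J.~T. Moore, \emph{Minimality of non-$\sigma$-scattered orders}, Fund. Math. \textbf{205} (2009), 29--44.

\bibitem{LHU}
C.~Lambie-Hanson and D.~Uhrik, \emph{Hajnal--M\'at\'e graphs, Cohen reals, and disjoint-type guessing},
Mathematika \textbf{70} (2024).

\bibitem{LR}
H.~Lamei Ramandi, \emph{Galvin's question on non-$\sigma$-well ordered linear orders}, arXiv:2009.08601.

\bibitem{LRM}
H.~Lamei Ramandi and J.~T. Moore, \emph{There may be no minimal non $\sigma$-scattered linear orders}, arXiv:1707.05661.

\bibitem{Sha}
R.~Shalev, \emph{More minimal non-$\sigma$-scattered linear orders}, arXiv:2312.17062.

\bibitem{She}
S.~Shelah, \emph{Can you take Solovay's inaccessible away?}, Israel J. Math. \textbf{48} (1984), 1--47.

\bibitem{T}
S.~Todorcevic, \emph{Partitioning pairs of countable ordinals}, Acta Math. \textbf{159} (1987), 261--294.

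\end{thebibliography}

\end{document}
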